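\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\SynAppx}{\textnormal{\textsc{SynAppx}}}
\newcommand{\Int}{\textnormal{\textsc{Intersection}}}
\newcommand{\res}{\mathrm{Syn}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\XNLP}{\mathrm{XNLP}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\ent}{\mathsf{enter}}
\newcommand{\lve}{\mathsf{leave}}
\newcommand{\code}{\mathrm{code}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

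\title{No sublinear approximation of the\\ shortest reset word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $k$, the shortest reset word of an $n$-state synchronizing automaton can be approximated within a factor of $n/k$ in polynomial time. Gawrychowski and Straszak proved that the factor $n^{1-\eps}$ is $\NP$-hard for every $\eps>0$, and it has been open whether some sublinear factor, such as $O(n/\log n)$, is achievable. We show that, unless $\FPT=\mathrm W[1]$, no polynomial time algorithm achieves the factor $n/g(n)$ for any computable $g$ increasing to infinity, even for binary strongly connected automata. We also determine the exact assumption needed: such an algorithm exists if and only if $\XNLP\subseteq\FPT$.
\end{abstract}

\section{Introduction}
A word $w$ is a reset word of a deterministic finite automaton $A=(Q,\Sigma,\delta)$ if it takes all states to one and the same state, and automata having such a word are called synchronizing. According to the \v{C}ern\'y conjecture, a length of $(n-1)^2$ always suffices when $|Q|=n$. The best known bound is still cubic; see~\cite{Szykula26} for a recent survey.

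Computing a shortest reset word is $\NP$-hard~\cite{Eppstein}, so one asks for a reset word that is longer than the optimum by as small a factor as possible. Gerbush and Heeringa~\cite{GH} showed that a greedy algorithm achieves the factor $\lceil n/k\rceil$ in time $n^{O(k)}$. The subject of this paper is whether a polynomial time algorithm can achieve a factor of $o(n)$.

\subsection{Previous work and our results.}
Assuming $\mathrm P\ne\NP$, constant factors were excluded by Berlinkov~\cite{BerConst}, and logarithmic ones by Gerbush and Heeringa~\cite{GH} and, for two letters, by Berlinkov~\cite{BerLog}. Gawrychowski and Straszak~\cite{GS} used PCPs of small free bit complexity to exclude $n^{1-\eps}$ for every $\eps>0$. Ryzhikov and Szyku{\l}a~\cite{RS} extended this to binary strongly connected automata. The existence of an algorithm with a sublinear factor, for example $O(n/\log n)$, is stated as an open problem by Szyku{\l}a and Zyzik~\cite{SZ}. The exact problem is known to be $\mathrm W[2]$-hard when parameterized by the length of the word~\cite{FHV}.

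We answer this question (Theorem~\ref{thm:main}). Call a factor \emph{sublinear} if it has the form $n/g(n)$ with $g$ computable, nondecreasing and unbounded. We prove that a polynomial time algorithm with a sublinear factor exists if and only if deciding whether $k$ automata accept a common word of polynomial length is fixed-parameter tractable in $k$. The latter statement is equivalent to $\XNLP\subseteq\FPT$, and it implies $\FPT=\mathrm W[1]=\mathrm W[2]=\cdots$. So under the standard assumption $\FPT\ne\mathrm W[1]$ the linear factor of the greedy algorithm is the best possible. Our lower bound assumes more than $\mathrm P\ne\NP$, but by the equivalence its assumption $\XNLP\not\subseteq\FPT$ cannot be weakened. Neither the PCP theorem nor the Exponential Time Hypothesis is used.

As in~\cite{GS}, we put a token on every state and let the tokens verify a certificate spelled by the input word. There each token owns a gadget of size $n^{\Theta(\eps)}$, which serves as its memory. For a linear gap, a constant fraction of all states has to stay occupied, so a typical token has only constantly many free bits. We therefore let tokens compute on their own identities. This is in the spirit of catalytic computation~\cite{BCKLS}, where matching vectors, one of our tools, have also been used recently~\cite{HPR}. The main new ingredient is a gadget that moves tokens in this way and, whenever a check fails, acts on them as an exact permutation. A false certificate then makes no progress, although a single token need not notice that it is false.

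\subsection{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions, the easy direction of the equivalence, and two standard combinatorial lemmas, whose proofs are in the Appendix. In Section~\ref{sec:test} we build a gadget for a single zero test. In Section~\ref{sec:box} we extend it to many tests and make it merge tokens if all of them pass. In Section~\ref{sec:monitor} we show how to verify a certificate with zero tests. The reduction is assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Synchronizing Automata.}
All automata are deterministic and complete, and $\delta$ is extended to words and to sets of states as usual. We write $\res(A)$ for the length of a shortest reset word of $A$. Whether $A$ is synchronizing can be decided in polynomial time, and if it is, then $\res(A)\le n^3$~\cite{Eppstein}. A \emph{sink} is a state fixed by all letters. Logarithms are binary, and intervals consist of integers unless they are called arcs.

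\begin{mdframed}
$\SynAppx(\Sigma,\alpha)$\\
Input: a synchronizing automaton $A$ with $n$ states and alphabet $\Sigma$.\\
Output: a reset word of $A$ of length at most $\alpha(n)\cdot\res(A)$.
\end{mdframed}

\subsection{Intersection of Automata.}
A problem with a parameter $k$ is in $\FPT$ if it can be solved in time $f(k)\cdot|x|^{O(1)}$ on input $x$, for a computable $f$. We reduce from the following problem.

\begin{mdframed}
$\Int$ (parameter $k$)\\
Input: automata $A_1,\ldots,A_k$ over $\{\mathtt a,\mathtt b\}$, with initial and accepting states, and $\ell$ in unary.\\
Question: is some word of length at most $\ell$ accepted by all of them?
\end{mdframed}

It belongs to $\XNLP$, the class of problems solvable nondeterministically in time $f(k)|x|^{O(1)}$ and, simultaneously, space $f(k)\log|x|$~\cite{EST,BGNS}. The longest common subsequence problem, parameterized by the number of strings, reduces to it: take the subsequence automaton of each string and one automaton checking the length, and encode the letters in binary. That problem is $\XNLP$-complete~\cite{EST} and $\mathrm W[i]$-hard for every $i$~\cite{BDFW}. Hence $\Int\in\FPT$ is equivalent to $\XNLP\subseteq\FPT$, and it implies $\FPT=\mathrm W[i]$ for all $i$.

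\subsection{Greedy Approximation.}

\begin{proposition}\label{prop:greedy}
If $\Int\in\FPT$, then $\SynAppx$ over arbitrary alphabets can be solved in polynomial time with a sublinear factor.
\end{proposition}

\begin{proof}
The algorithm of~\cite{GH} repeatedly picks $k+1$ states of the current image of $Q$ (or all of them, if fewer remain) and applies a shortest word merging them. It makes at most $\lceil n/k\rceil$ steps, each of length at most $\res(A)\le n^3$. Whether $k+1$ given states can be sent to a given state within $\ell\le n^3$ letters is an instance of $\Int$, once the letters are encoded by binary strings of equal length. So a shortest merging word can be found letter by letter in time $f(k)|A|^{O(1)}$, for a computable $f$. Let $k=k(n)$ be the largest $k\le n$ such that $f(1),\ldots,f(k)$ are at most $n$ and are computed within $n$ steps, or $1$ if there is none. Then the running time is polynomial and the factor is at most $2n/k(n)$.
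\end{proof}

\subsection{Alphabet Size and Strong Connectivity.}
The next lemma is a variant of the transformations used in~\cite{BerLog,RS}.

\begin{lemma}\label{lem:binary}
Let $A$ be a synchronizing automaton with $n\ge2$ states, a sink, and a constant number of letters. Let $\res'(A)$ be the least length of a word $w$ such that $\delta(Q,w)$ has at most one state other than the sink. One can construct in polynomial time a binary strongly connected automaton $A''$ with $\Theta(n)$ states and $\res'(A)\le\res(A'')=O(\res(A))$.
\end{lemma}

\begin{proof}
Let $Q=\{q_1,\ldots,q_n\}$ and denote the sink also by $e_0$. Add states $e_1,\ldots,e_n$, which the old letters send to $e_0$. Add a letter mapping $e_i$ to $e_{i+1}$ for $0\le i<n$, and a letter mapping $e_i$ to $q_i$ for $1\le i\le n$. Both fix all other states. The result $A'$ is strongly connected, and every reset word of $A$ resets it. Conversely, let $w'$ reset $A'$, and let $w$ be $w'$ without the new letters. If $q\in Q$ and $\delta(q,w)\ne e_0$, then $w'$ also takes $q$ to $\delta(q,w)$. Hence $|w'|\ge\res'(A)$.

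Now let $a_0,\ldots,a_{c-1}$ be the letters of $A'$ and $\delta'$ its transition function. The states of $A''$ are the pairs $(q,i)$ with $i\in\Z_c$. Letter $0$ leads to $(q,i+1)$ and letter $1$ leads to $(\delta'(q,a_i),0)$. This automaton is strongly connected, and $\res(A')\le\res(A'')\le 1+c\cdot\res(A')$.
\end{proof}

\subsection{Parameters.}\label{sec:param}
From now on we fix an instance of $\Int$. After adding an automaton that checks the length, and then unreachable states, we may assume the following. Each $A_i$ has states $0,\ldots,t-1$, initial state $0$ and transition function $\delta_i$. Here $t=2^\lambda$ and $\lambda$ is a power of two. The instance is either \emph{positive}, meaning that a word of length at most $t$ is accepted by all $A_i$, or \emph{negative}, meaning that no word is. We may also assume $t\ge t_0(k)$, where $t_0$ is a computable function large enough for the estimates below. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ never depend on $k$.

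Let $K=9k^2$. Our gadgets come in two \emph{scales} $m$, namely $m_1=\lambda$ and $m_2=2^{\lfloor\lambda/(66K)\rfloor}\ge t^{1/(100K)}$. For either scale put
\[
D=\lceil\lambda/\log m\rceil,\qquad B=m^{66},\qquad R=3B^K .
\]
Then $D\le\lambda\le m$, $\ t\le m^D\le tm$, and $B^K$ divides $t$. For $x\in[0,t)$, let $\code(x)\in[0,m)^D$ be the vector of digits of $x$ in base $m$.

\subsection{Matching Vectors and Colorings.}
A \emph{matching family} in a vector space is a list of pairs $(f_\rho,v_\rho)$, each consisting of a linear form and a vector, such that $f_\rho(v_\sigma)=0$ if and only if $\rho=\sigma$. We use only elementary constructions, of the kind described in~\cite{DGY}.

\begin{lemma}\label{lem:mv}
Matching families of the following sizes can be constructed in time $t^{O(1)}$, in $\F_p$-spaces with $t^{O(1)}$ elements:
\begin{enumerate}
\item[(a)] size $t^8$, for every prime $p$ with $\lambda^3\le p\le t$,
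\item[(b)] size $\lambda^{67K}$, for some prime $p=O(K)$.
\end{enumerate}
\end{lemma}

The second lemma follows from the second moment argument for dilations, see~\cite{AP}.

\begin{lemma}\label{lem:color}
For every absolute constant $c$ there are efficiently computable colorings $\chi_1,\ldots,\chi_G:\Z\to[1,k]$, with $G\le\lambda^3$, such that for every $K$-element set $Z\subseteq[0,t^c]$, some $\chi_\gamma$ takes all $k$ values on every translate of $Z$.
\end{lemma}

We fix these colorings for a sufficiently large $c$.

\section{A Gadget for a Single Test}\label{sec:test}

\subsection{Idea.}
We want to test whether given vectors sum to zero. Storing the sum would multiply the number of states by about $t$, and we can only afford a factor of $m^{O(1)}$. Instead, a token adds multiples of the vectors to a part of its own identity and keeps track of a quadratic form. As in Behrend's construction~\cite{Behrend}, the point is that a short nonzero integer vector has a small nonzero norm. Some tokens will not notice that the test has failed. The remaining ones move so that, together with those, they form a prescribed set.

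\begin{definition}
A \emph{frame} of width $w$ on a finite set $I$ is a partition $\Pi$ of $I$ into classes of size at most $w$, together with at most $w$ subsets of $I$, called \emph{targets}. Each target has $|\Pi|$ elements, and each class is contained in some target. A \emph{transversal} of $\Pi$ is a subset of $I$ with exactly one element in each class.
\end{definition}

Given a prime field with at least $w$ elements, we list the targets as $T_j$, with $j$ ranging over the field and repetitions allowed. For each class $C$ we fix $\kappa(C)$ such that $C\subseteq T_{\kappa(C)}$, and we number the elements $u$ of $C$ by $\iota(u)\in[0,|C|)$.

\subsection{Construction.}
Fix a prime $q\in[m^{15},2m^{15}]$ and a frame of width $q$ on $I$. Let $P=\F_q^D\times\F_q$, so $|P|=t^{O(1)}$. Outside a test, the states are the tuples $(u,y_1,y_2,y_3)\in I\times P^3$, where we write $y_i=(x_i,j_i)$. During a test, a state has an additional component $v\in\F_q^3$. Below, $C$ is the class of $u$.

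The map $\opn$ adds $\kappa(C)$ to $j_1$ and sets $v=0$. For $c\in\Z^D$, the map $\add_c$ acts for $i=1,2,3$ by
\[
(x_i,\ j_i,\ v_i)\ \longmapsto\ \bigl(x_i+j_ic,\ \ j_i,\ \ v_i+2\langle x_i,c\rangle+j_i\langle c,c\rangle\bigr).
\]

To define $\cls$, fix for each $v$ an invertible $3\times3$ matrix $M_v$ such that the first two coordinates of $M_vv$ are zero. We choose it with first row $(1,0,0)$ if $v_1=0$, and equal to the identity if $v_1=v_2=0$. The map $\cls$ first replaces $(y_1,y_2,y_3)$ by the three linear combinations given by the rows of $M_v$. Denote these again by $(x_i,j_i)$. We call $(x_1,x_2,x_3)$ the \emph{position} of the token and $(C,v)$ its \emph{label}. The token now selects a \emph{place} in
\[
\Omega(j_1)=\{(u',a_1,a_2,a_3)\in I\times\F_q^3:\ u'\in T_{j_1-a_1}\}
\]
and moves to the state $(u',(x_1,a_1),(x_2,a_2),(x_3,a_3))$. The place is selected as follows.
\begin{itemize}
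\item The label is \emph{reserved} if $v_1=0$ and $v_2\in[0,|C|)$. Then the place is $(u',\,j_1-\kappa(C),\,j_2,\,a_3)$, where $u'\in C$ has the number $(\iota(u)+v_2)\bmod|C|$, and where $a_3=j_3$ if $v_2=0$ and $a_3=v_3$ otherwise. This place lies in
\[
\Omega_C=C\times\{j_1-\kappa(C)\}\times\{j_2\}\times\F_q\ \subseteq\ \Omega(j_1).
\]
\item There are $|\Pi|q^3=|\Omega(j_1)|$ labels, and $q|I|=|\bigcup_C\Omega_C|$ of them are reserved. For each pair $(j_1,j_2)$ we fix a bijection from the other labels to $\Omega(j_1)\setminus\bigcup_C\Omega_C$. It gives the place when the label is not reserved.
\end{itemize}

A \emph{test} is a sequence $\opn,\add_{c_1},\ldots,\add_{c_l},\cls$ whose sum $d=c_1+\cdots+c_l$ lies in $(-m,m)^D$. It \emph{passes} if $d=0$ and \emph{fails} otherwise.

\subsection{Properties of a Test.}
For a function $F$ from $P$ to subsets of $I$, let $[F]=\{(u,y_1,y_2,y_3):u\in F(y_1)\}$.

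\begin{lemma}\label{lem:test}
A passing test acts as the identity. If all values of $F$ are transversals of $\Pi$, then a failing test maps $[F]$ onto a set $[F']$, where all values of $F'$ are targets.
\end{lemma}

\begin{proof}
By induction on the number of additions, just before $\cls$ each $x_i$ has been shifted by $j_id$, and $v_i=L(y_i)$ for the linear form
\[
L(x,j)=2\langle x,d\rangle-j\langle d,d\rangle .
\]
If $d=0$, then $v=0$ and $\cls$ undoes $\opn$.

Let $d\ne0$. Then $0<\langle d,d\rangle<Dm^2<q$ over the integers. So for each $x$ the map $j\mapsto L(x,j)$ is a bijection of $\F_q$. Let $\zeta(x)$ be its zero.

Initially there is exactly one token for each $C$ and $(y_1,y_2,y_3)$, and its component $u\in C$ depends only on $C$ and $y_1$. This is still true just before $\cls$, because for a fixed $C$ the earlier maps permute the values of each $y_i$ separately. Thus the tokens with label $(C,v)$ correspond to the triples on which $L$ takes the values $v$. The matrix $M_v$ maps these bijectively to the triples on which $L$ takes the values $M_vv$. It follows that each position holds exactly one token with each label, and that all these tokens have $j_1=\zeta(x_1)$ and $j_2=\zeta(x_2)$.

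Fix a position and a class $C$. For the tokens with reserved labels $(C,v)$, the matrix $M_v$ did not change $y_1$, so they all have the same $u$. As $v_2$ ranges over $[0,|C|)$, the element $u'$ therefore ranges over $C$. For a fixed $v_2$, as $v_3$ ranges over $\F_q$, so does $a_3$. (For $v_2=0$ this holds because $v_3=L(x_3,j_3)$.) So these tokens fill $\Omega_C$. The tokens with other labels all use the same bijection, so they fill the rest of $\Omega(j_1)$. The image is therefore $[F']$ with $F'(x_1,a_1)=T_{\zeta(x_1)-a_1}$.
\end{proof}

\section{A Gadget for Many Tests}\label{sec:box}

\subsection{Idea.}
To apply Lemma~\ref{lem:test} repeatedly, we need frames such that the targets of each are transversals of the later ones. Matching families provide them: the classes are the lines in direction $v_\rho$ and the targets are the level sets of $f_\rho$. A family over $\F_p$ costs $p$ states per token, and for a constant $p$ Lemma~\ref{lem:mv} gives only polylogarithmically many frames. So we work on two levels. Tests are grouped into sessions, and during a session we allow $m^{O(1)}$ states per token. Between sessions the cost is only $O(p)$.

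\subsection{Sessions.}
Fix a prime $q'\in[m^7,2m^7]$ and a frame $(\Pi,(T_j)_{j\in\F_{q'}})$ of width $q'$ on $I$. Lemma~\ref{lem:mv}(a) gives a matching family $(\xi_\sigma,e_\sigma)$, $\sigma\in[0,t^6]\cup\{*\}$, in an $\F_{q'}$-space $E$. Scale $e_*$ so that $\xi_0(e_*)=1$, and let $H=\ker\xi_0$. Every element of $E$ is uniquely of the form $ze_*+h$ with $z\in\F_{q'}$ and $h\in H$.

On $I'=\Pi\times E\times E$ we define a frame for each $\sigma\in[1,t^6]$. Its classes are the products of a singleton $\{C\}$ and two lines in direction $e_\sigma$. Its targets are the sets
\begin{equation}\label{eq:inner}
\Pi\times\xi_\sigma^{-1}(\beta_1)\times\xi_\sigma^{-1}(\beta_2),\qquad \beta_1,\beta_2\in\F_{q'}.
\end{equation}
The width is $q'^2\le q$. A \emph{test number $\sigma$} is a test on $I'\times P^3$ that uses this frame.

Let $Y=H^2\times P^3$. We define maps $\ent:I\times Y\to I'\times P^3$ and $\lve:I'\times P^3\to I\times Y$, which do not change the component in $P^3$:
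\begin{align*}
\ent:&\quad (u,h_1,h_2)\mapsto\bigl(C,\ \kappa(C)e_*+h_1,\ \iota(u)e_*+h_2\bigr),\quad\text{where }u\in C\in\Pi,\\
\lve:&\quad (C,\ z_1e_*+h_1,\ z_2e_*+h_2)\mapsto\bigl(\pi_{z_1,z_2}(C),h_1,h_2\bigr).
\end{align*}
Here $\pi_{z_1,z_2}:\Pi\to T_{z_1}$ is a bijection that sends every class $C$ with $\kappa(C)=z_1$ and $z_2\in[0,|C|)$ to its element number $z_2$. It exists because these classes are disjoint subsets of $T_{z_1}$ and $|T_{z_1}|=|\Pi|$.

A \emph{session} consists of $\ent$, a sequence of tests with distinct numbers, and $\lve$. For a function $F$ from $H\times P$ to subsets of $I$, let
\[
[F]=\{(u,h_1,h_2,y_1,y_2,y_3)\in I\times Y:\ u\in F(h_1,y_1)\}.
\]

\begin{lemma}\label{lem:session}
A session in which all tests pass acts as the identity. If all values of $F$ are transversals of $\Pi$, then a session containing a failing test maps $[F]$ onto a set $[F']$, where all values of $F'$ are among the targets $T_j$.
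\end{lemma}

\begin{proof}
The first claim holds because $\lve$ undoes $\ent$.

After $\ent$, the occupied subset of $I'$ over $(y_1,y_2,y_3)$ depends only on $y_1$. We check that it is a transversal for every $\sigma\in[1,t^6]$. Take a class given by $C$ and two lines. Since $\xi_0(e_\sigma)\ne0$, the first line has exactly one point of the form $\kappa(C)e_*+h_1$. This $h_1$ determines the unique $u\in C\cap F(h_1,y_1)$, and the second line has exactly one point of the form $\iota(u)e_*+h_2$.

The targets~\eqref{eq:inner} of frame $\sigma$ are transversals for every other frame $\sigma'$, since $\xi_\sigma(e_{\sigma'})\ne0$. So Lemma~\ref{lem:test} applies to each test in turn. Just before $\lve$, the occupied subset of $I'$ has the form~\eqref{eq:inner}, where $\sigma$ is the last failing test and $\beta_1,\beta_2$ depend only on $y_1$. As $\xi_\sigma(e_*)\ne0$, each $z_i$ is determined by $h_i$ and $y_1$. Hence over each point of $Y$ there is one token for every $C\in\Pi$, and all of them have the same $(z_1,z_2)$. They are mapped onto $T_{z_1}$, which depends only on $(h_1,y_1)$.
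\end{proof}

\subsection{Construction of the Box.}
Take matching families $(f_\rho,v_\rho)$ in an $\F_p$-space $U$ and $(g_\rho,w_\rho)$ in an $\F_r$-space $V$, both indexed by $\rho\in[0,R+1]$. Here $r$ is a prime in $[m^3,2m^3]$. For the scale $m_1$ we take $p=O(K)$ from Lemma~\ref{lem:mv}(b), and for the scale $m_2$ we take a prime $p\in[\lambda^3,2\lambda^3]$.

Let $I=\{0,1\}\times U\times V$. For $\rho\in[1,R+1]$, let $\Pi_\rho$ consist of the classes
\[
\{0\}\times(a+\F_pv_\rho)\times\{b\}\qquad\text{and}\qquad\{1\}\times(a+\F_pv_\rho)\times(b+\F_rw_\rho).
\]
For $\rho\in[1,R]$, $\alpha\in\F_p$ and $\beta\in\F_r$, let
\begin{align*}
T_{\rho,\alpha,\beta}&=\{(i,a,b): f_\rho(a)=\alpha,\ g_\rho(b)=\beta\}\ \cup\ \{(0,a,b): f_0(a)=1,\ g_\rho(b)\ne\beta\},\\
S&=\{(0,a,b):f_0(a)=0\}\ \cup\ \{(1,a,b):f_0(a)=1,\ g_0(b)=0\}.
\end{align*}
By the matching property, $S$ is a transversal of every $\Pi_\sigma$, and $T_{\rho,\alpha,\beta}$ is a transversal of every $\Pi_\sigma$ with $\sigma\ne\rho$, including $\sigma=R+1$. In particular $|T_{\rho,\alpha,\beta}|=|S|=|\Pi_\rho|$. The forms $f_\rho$ and $g_\rho$ are constant on each class of $\Pi_\rho$, so each class lies in some $T_{\rho,\alpha,\beta}$. Thus for each $\rho\in[1,R]$ we have a frame of width $pr\le q'$. A \emph{session number $\rho$} is a session that uses this frame, and a \emph{program} is a sequence of sessions with distinct numbers.

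The \emph{box} of scale $m$ has states in three \emph{modes}: the \emph{idle} states $I\times Y$, the states inside a session, and the states inside a test. We identify each $\Pi_\rho$ with $[1,|S|]$, so that these sets do not depend on $\rho$. The \emph{seats} of the box are the idle states in $S\times Y$. The \emph{inner} seats are those with $i=0$ excluded, that is, with first coordinate $1$. They form a $\frac1{r+1}$ fraction of all seats. We record that
\begin{equation}\label{eq:size}
\begin{gathered}
\text{there are $t^{O(1)}$ seats, at most $2p$ idle states per seat,}\\
\text{and at most $q'^2q^3\le m^{60}$ states of each other mode per idle state.}
\end{gathered}
\end{equation}

Finally, we define two maps from idle states to seats. The map $\psi$ replaces $u\in I$ by the element of $S$ in the same class of $\Pi_{R+1}$. The map $\varphi$ first replaces $u=(i,a,b)$ by $(1-i,a,b)$ if $f_0(a)=0$, and then applies $\psi$. The \emph{key} of an idle state is the state with the bit $i$ omitted. To \emph{exit with a set of keys $Z$} means to apply $\varphi$ to the states whose key is in $Z$, and $\psi$ to all others.

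\subsection{Properties of the Box.}

\begin{lemma}\label{lem:box}
Put a token on every seat, run a program, and exit with a set of keys $Z$.
\begin{enumerate}
\item[(a)] If some test fails, then all seats are occupied again.
\item[(b)] If all tests pass, then at most $|Z|$ seats become empty.
\item[(c)] If all tests pass and $Z$ contains all keys, then only inner seats are occupied.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a test fails. Applying Lemma~\ref{lem:session} to each session in turn, we see that after the program the occupied set over each point of $Y$ is some $T_{\rho,\alpha,\beta}$. If $f_0(a)=0$, then this set contains either both or neither of $(0,a,b)$ and $(1,a,b)$. These two states have the same key, so the first step of $\varphi$ does not change the occupied set, whatever $Z$ is. The set is a transversal of $\Pi_{R+1}$, so $\psi$ maps it onto $S$.

If all tests pass, the program acts as the identity. The map $\psi$ fixes all seats. The map $\varphi$ fixes the inner seats and sends the other seats, whose keys are distinct, to inner ones. This gives (b) and (c).
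\end{proof}

We also need an \emph{exact box} of scale $m_2$, which simply stores the sum, much as the gadgets of~\cite{GS} store the bits they read. In every mode its states are $\Z_m^D\times\{\mathrm{pass},\mathrm{fail}\}$, so there are at most $t^2$ of them. It has one seat, $(0,\mathrm{pass})$, and one key. The map $\opn$ sets the vector to zero, $\add_c$ adds $c$, and $\cls$ sets the flag to fail if the vector is nonzero. The maps $\ent$ and $\lve$ do nothing. Both $\psi$ and $\varphi$ lead to the seat, except that $\varphi$ leads to a global sink if the flag is pass. Parts (a) and (b) of Lemma~\ref{lem:box} hold for this box, and in case (c) its token goes to the sink.

\section{Verification with Zero Tests}\label{sec:monitor}

\subsection{Idea.}
The box will be driven by a \emph{monitor}, a layered automaton which reads the input and issues a program. The index of the current layer serves as a clock, and with its help the monitor can follow one automaton $A_i$ using little memory. Sessions are expensive, so they are allowed in few layers only. Nevertheless, any $K$ monitors started at nearby times will at some point be in a session together, and will follow all of $A_1,\ldots,A_k$ on the same word. For this we use a digit construction of a sparse set containing a translate of every $K$-element set; such sets are studied in~\cite{ABS}.

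\subsection{Construction.}
Let $W=t^5$, $\Lambda_0=k\lambda t+1$ and $\Lambda=W/B^K\ge t^4$. Only $\Lambda$ depends on the scale. The alphabet is
\[
\Sigma=\{0,1,\vdash,\mathtt a,\mathtt b,\dashv\}\times\{0,1\}^2 .
\]
The first component of a letter is a \emph{bit} ($0$ or $1$) or a \emph{symbol}. The other two components say, for each of the two scales, whether the letter carries a \emph{mark}. A monitor sees only the marks of its own scale.

For a positive instance, with a common accepted word $z$ of length at most $t$, we define the infinite \emph{honest word}. Its symbols are those of ${\vdash}z{\dashv}$, repeated forever. Each symbol is followed by $t$ copies of a block of $k\lambda$ bits, whose $k$ fields list the states of $A_1,\ldots,A_k$ on the part of $z$ before this symbol. So symbols occur with period $\Lambda_0$. For each scale, marks occur with period $\Lambda$.

The monitor reads $3W$ letters, at clock values $\theta=0,\ldots,3W-1$. These are divided into $R$ \emph{slots} of length $\Lambda$, numbered from $1$. Let $W_i=\Lambda B^i$. A slot is \emph{live} if its clock values satisfy
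\[
\theta\bmod W_i<2W_{i-1}\quad\text{for some }i\in[1,K].
\]
At most a $2K/B$ fraction of the slots are live, and the last slot is not.

When it reads a mark in a live slot $\rho$, the monitor enters session number $\rho$. Starting with the next letter, it performs the following \emph{round} for $\gamma=1,\ldots,G$, and then leaves the session.
\begin{enumerate}
\item Wait for the symbol $\vdash$. If it is read at clock $\theta$, let $i=\chi_\gamma(\theta)$. Open a test.
\item Wait for the next symbol $a$. Reject if it is $\vdash$.
\item Read bits in blocks of length $k\lambda$, rejecting if a symbol arrives. For a block starting at clock $\theta$, compare its $i$-th field with $x=\lfloor\theta/(k\lambda)\rfloor\bmod t$. At the end of the first block where they agree, issue $\add_{-\code(x)}$ and close the test. In the same transition continue with step 4.
\item If $a\in\{\mathtt a,\mathtt b\}$, open a test, issue $\add_{\code(\delta_i(x,a))}$ and go to step 2. If $a={\dashv}$, reject unless $x$ is accepting in $A_i$, and end the round.
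\end{enumerate}

Tests are numbered by a counter $\sigma$. It is set to $\lfloor\theta/\Lambda_0\rfloor+1$ when the session is entered, and it is incremented at each later symbol. A test gets the value of $\sigma$ at the time it is opened.

The monitor also rejects in three further cases: $\sigma-\lfloor\theta/\Lambda_0\rfloor$ leaves $\{0,1,2\}$ during a session, a mark arrives during a session, or a slot does not contain exactly one mark. On rejecting, it closes the current test and leaves the current session, if there are any, and it does nothing afterwards. The monitor \emph{succeeds} if it does not reject and all its tests pass.

\subsection{Properties of the Monitor.}
We keep only the reachable states of the monitor. Each of them has a mode, as for the box.

\begin{lemma}\label{lem:monsize}
On every input the monitor issues a program. Each layer has at most $3$ idle states and at most $\lambda^5$ other states, and at most $W/m^{65}$ layers have states that are not idle.
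\end{lemma}

\begin{proof}
The sum of each test is a difference of two codes, one or both of which may be $\code(0)=0$. At most one test is opened per symbol, so the tests of a session have distinct numbers, and these lie in $[1,t^6]$. A session entered in slot $\rho$ is left by the end of slot $\rho+1$, because by then the monitor has read another mark or has rejected. So the monitor issues a program, and at most $2\Lambda\cdot R\cdot2K/B=12KW/B\le W/m^{65}$ layers have states that are not idle.

An idle monitor remembers only whether it has rejected and, if not, whether the current slot has had a mark. In a session it also stores $\gamma$, $i$, the position in the block, and $O(1)$ further bits. Indeed, the comparison in step 3 is done bit by bit, with $x$ computed from the clock and the position in the block. The session number is the current or the previous slot, and $\sigma$ and the number of the open test are within a constant of $\lfloor\theta/\Lambda_0\rfloor$. This makes $O(Gk^2\lambda)\le\lambda^5$ states.
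\end{proof}

\begin{lemma}\label{lem:monitor}
If the instance is positive, then the monitor succeeds from every starting position in the honest word. If the instance is negative, then in every infinite word it succeeds from fewer than $K$ of any $W$ consecutive starting positions.
\end{lemma}

\begin{proof}
In the honest word, $x$ takes all $t$ values on the $t$ blocks after a symbol. So step 3 finds the true state of $A_i$, and the test passes. A session lasts at most $(G+1)(t+2)\Lambda_0\le t^3<\Lambda$ steps, and each slot has one mark. In any interval of clock values, the number of symbols and the number of multiples of $\Lambda_0$ differ by at most one. So the monitor does not reject.

Now suppose that, in some word, monitors started at distinct positions $\tau_1,\ldots,\tau_K\in[\tau,\tau+W)$ all succeed. All of them read the positions in $J_K=[\tau+W,\tau+3W)$, an interval of length $2W_K$. For $i=K,\ldots,1$, given $J_i$ of length $2W_i$, let $J_{i-1}\subseteq J_i$ be the interval of length $2W_{i-1}$ that starts at the first position of $J_i$ where the clock of monitor $i$ is divisible by $W_i$. Throughout $J_0$ all $K$ monitors are in live slots. Since $J_0$ has length $2\Lambda$, it contains a whole slot of the first monitor, and hence a mark. All $K$ monitors enter a session at this mark. As none of them rejects, in each round they all process the same sequence of symbols ${\vdash}z{\dashv}$.

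At any position, the $K$ clock values form a translate of $\{\tau+W-\tau_i: i\in[1,K]\}$. By Lemma~\ref{lem:color}, there is a round in which every $i\in[1,k]$ is chosen by some monitor. All tests of that monitor pass, so by induction its values $x$ are the successive states of $A_i$ on $z$, and the last one is accepting. Hence all the automata accept $z$, and the instance is not negative.
\end{proof}

\section{Hardness with Ratio $o(n)$}\label{sec:main}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item $\SynAppx(\{0,1\},\alpha)$, restricted to strongly connected automata, is solvable in polynomial time for some sublinear $\alpha$.
\item $\SynAppx(\Sigma,\alpha)$ over arbitrary alphabets is solvable in polynomial time for some sublinear $\alpha$.
\item $\Int\in\FPT$, that is, $\XNLP\subseteq\FPT$.
\end{enumerate}
In particular, all three are false unless $\FPT=\mathrm W[1]$.
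\end{theorem}

\subsection{Construction.}
The automaton $A$ consists of a sink and a cycle of $s=100K+2$ \emph{stages}. Each stage has $T=3W+t^3$ layers, and every transition from a layer leads to the next layer or to the sink. Stage $1$ uses boxes of scale $m_1$, stages $2,\ldots,s-1$ use boxes of scale $m_2$, and stage $s$ uses exact boxes. The later boxes need more states per seat, but they will handle fewer tokens.

Let $b_1$ and $b_2$ be the numbers of seats in the boxes of scale $m_1$ and $m_2$, and let $N=t^2b_1b_2$. The first layer of each stage is a copy of a set $X$ of size $N$. Stage $l$ works on a subset $X_l\subseteq X$, which we identify with the seats of disjoint copies of its box. We put $X_1=X$. As $X_{l+1}$ we take a smallest subset of $X$ that contains the inner seats of $X_l$ and has size divisible by $b_2$. Then $|X_{l+1}|\le|X_l|/m^3+b_2$, where $m$ is the scale of stage $l$. Since $m_2^{100K}\ge t$ and $b_2\le N/t^2$, we get
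\begin{equation}\label{eq:shrink}
|X_l|\le3N/\lambda^3\quad\text{for }l\ge2,\qquad |X_s|\le3N/t^2.
\end{equation}
The keys of all copies of the box in a stage are numbered by distinct integers of size $t^{O(1)}$.

A token in $X\setminus X_l$ follows a private path to the same element of $X$ in the next stage. A token in $X_l$ goes through three steps.
\begin{enumerate}
\item For $3W$ letters, its state is a pair consisting of a state of the monitor, of the scale of the stage, and a state of its box in the same mode. The commands of the monitor are applied to the box state.
\item For the next $t^3$ letters it keeps its idle box state, remembers whether the monitor rejected, and runs a \emph{filter}. Let $x$ be its key. For $\gamma=1,\ldots,G$, the filter waits for $\vdash$ and then simulates $A_{\chi_\gamma(x)}$ directly on the symbols $\mathtt a,\mathtt b$ up to the next $\dashv$. It \emph{approves} $x$ if all $G$ simulations are completed and accept. Including the remembered bit, this takes $O(Gt)\le t^2$ states per layer and idle box state.
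\item The last transition of step 2 leads to the next stage. It applies $\varphi$ if the monitor did not reject and the filter approves, and $\psi$ otherwise.
\end{enumerate}

\subsection{Properties of $A$.}

\begin{lemma}\label{lem:states}
The automaton $A$ has $O(KWN)$ states and can be constructed in time $t^{O(1)}$.
\end{lemma}

\begin{proof}
Let $n_l$ be the total number of idle states in the boxes of stage $l$. By~\eqref{eq:size} and~\eqref{eq:shrink}, $n_1=O(KN)$ and $n_l=O(N)$ for $l\ge2$. By Lemma~\ref{lem:monsize}, the number of states in stage $l$ is at most
\[
TN+9Wn_l+\frac{W}{m^{65}}\cdot\lambda^5m^{60}n_l+t^3\cdot t^2n_l=O\bigl(W(N+n_l)\bigr).
\]
Summing over the $O(K)$ stages gives the bound. All sets in the construction have size $t^{O(1)}$, and all the bijections can be chosen greedily.
\end{proof}

\begin{lemma}\label{lem:yes}
If the instance is positive, then $\res(A)\le2sT$.
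\end{lemma}

\begin{proof}
Read the honest word. Within $sT$ steps every token reaches the sink or the first layer of stage $1$. From then on each of its monitors succeeds, by Lemma~\ref{lem:monitor}. Each filter approves every key, since $(G+1)(t+2)\Lambda_0\le t^3$. By Lemma~\ref{lem:box}(c), the token enters each stage $l$ in $X_l$, and stage $s$ sends it to the sink.
\end{proof}

\begin{lemma}\label{lem:no}
If the instance is negative and $\delta(Q,w)$ has at most one state other than the sink, then $|w|\ge WTN/(4K^2)$.
\end{lemma}

\begin{proof}
Extend $w$ by $sT$ arbitrary letters on the left and by infinitely many on the right, and number the positions from $0$. A stage, started at a given position, defines a map from $X$ to $X$ together with the sink. Let its \emph{loss} be the number of elements of $X$ missing from the image.

All filters in the stage simulate their automata on the same $G$ words. If they approved $K$ keys, then by Lemma~\ref{lem:color} one of these words would be accepted by all $A_i$. So the boxes exit with fewer than $K$ keys in total, and with none if the monitor rejects. By Lemma~\ref{lem:box}(a) and (b), the loss is less than $K$, and it is zero unless the monitor succeeds. By Lemma~\ref{lem:monitor}, the losses of one stage over any $W$ consecutive starting positions sum to at most $K^2$.

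For each $\tau\in[0,sT)$, put a group of $N$ tokens on the first layer of stage $1$ just before position $\tau$ is read. Outside the sink, different groups are always in different layers. The \emph{size} of a group is the number of states other than the sink that it occupies. A passage through a stage decreases the size by at most the loss. Different passages through the same stage start at different positions.

All groups are in place before $w$ begins. So after $w$ at least $sT-1\ge sT/2$ of them have size zero, and therefore
\[
\frac{sTN}{2}\le sK^2\left(\frac{sT+|w|}{W}+1\right).
\]
This gives $|w|\ge WTN/(2K^2)-W-sT\ge WTN/(4K^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement 3 implies statement 2 by Proposition~\ref{prop:greedy}, and statement 2 clearly implies statement 1. Assume statement 1, with $\alpha(n)=n/g(n)$.

Given an instance of $\Int$, normalize it as in Section~\ref{sec:param} and construct $A$. If $A$ is not synchronizing, then the instance is negative by Lemma~\ref{lem:yes}. Otherwise apply Lemma~\ref{lem:binary} to obtain a binary strongly connected automaton $A''$ with $n$ states, where $t\le n=O(KWN)$ by Lemma~\ref{lem:states}. By Lemmas~\ref{lem:yes} and~\ref{lem:no},
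\begin{itemize}
\item if the instance is positive, then $\res(A'')=O(KT)$,
\item if the instance is negative, then $\res(A'')\ge WTN/(4K^2)$.
\end{itemize}
The ratio of these bounds is $\Omega(WN/K^3)=\Omega(n/K^4)$. So it is at least $n/(c_0k^8)$ for an absolute constant $c_0$.

Enlarge the computable threshold $t_0(k)$ so that $g(t_0(k))>c_0k^8$. Then $\alpha(n)<n/(c_0k^8)$, and the length of the word returned by the approximation algorithm distinguishes the two cases. The total time is $t^{O(1)}$, which is polynomial in $t_0(k)$ and in the size of the original instance. Hence $\Int\in\FPT$.
\end{proof}

\begin{remark}
The proof uses only the length of the returned word, so estimating $\res(A)$ is equally hard. The computability of $g$ is needed only to compute $t_0$. A polynomial time algorithm with an arbitrary factor $o(n)$ would still solve $\Int$, for every fixed $k$, in polynomial time with an exponent independent of $k$.
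\end{remark}

\appendix

\section{Matching Families and Colorings}

\begin{proof}[Proof of Lemma~\ref{lem:mv}]
Suppose that all squared distances within a set $Z\subseteq\Z^h$ are less than $p$. For $z\in Z$, define a vector in $\F_p^{h+2}$ and a form on this space by
\[
v_z=(z,1,\langle z,z\rangle),\qquad f_z(x,\alpha,\beta)=\langle z,z\rangle\alpha-2\langle z,x\rangle+\beta .
\]
Then $f_z(v_{z'})=\langle z-z',z-z'\rangle$, which vanishes modulo $p$ exactly when $z=z'$. So we obtain a matching family of size $|Z|$, and we may discard some of its members.

For (a), let $\mu=\lfloor p^{1/3}\rfloor\ge\lambda$, $\ h=\lceil8\lambda/\log\mu\rceil\le\mu$ and $Z=[0,\mu)^h$. Then $|Z|\ge t^8$, and the squared distances are less than $\mu^3\le p$. The space has at most $\mu^{4(h+2)}\le(t^8\mu^3)^4\le t^{36}$ elements.

For (b), let $Z$ consist of all concatenations of $134K$ standard basis vectors of dimension $\lceil\sqrt\lambda\rceil$. Then $|Z|\ge\lambda^{67K}$ and the squared distances are at most $268K$, so we can take a prime $p\in(268K,536K)$. The dimension is $O(K\sqrt\lambda)$, so the space has at most $t$ elements for $t\ge t_0(k)$.
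\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Take the first $cK^2\lambda+1$ primes $p>2k$. For each of them and each $a\in\F_p$, take the coloring
\[
x\mapsto1+\lfloor k\,(ax\bmod p)/p\rfloor .
\]
For $t\ge t_0(k)$ these primes are less than $\lambda^{3/2}$, so there are at most $\lambda^3$ colorings.

The product of the positive differences of elements of $Z$ is at most $t^{cK^2}$, so one of our primes $p$ divides none of them. For uniformly random $a,b\in\F_p$, the $K$ points $(ax+b)/p$, $x\in Z$, of the circle $\mathbb R/\Z$ are pairwise independent and uniform on the multiples of $1/p$. Divide the circle into $2k$ equal half-open arcs. Each point falls into a given arc with probability at least $1/(4k)$. By Chebyshev's inequality, the arc is missed by all points with probability at most $4k/K$.

Since $2k\cdot4k/K<1$, for some $a$ and $b$ all $2k$ arcs are hit. Then every half-open arc of length $1/k$ is hit, and this property is preserved by rotations. Dropping $b$ and translating $Z$ only rotate the set of points. So the coloring given by $p$ and $a$ takes all $k$ values on every translate of $Z$.
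\end{proof}

\end{document}
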